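\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{result}{Result}
\numberwithin{equation}{section}

\newcommand{\Qs}{{\mathfrak s}}
\newcommand{\Qr}{{\mathfrak r}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sq}{\square}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title[Equality of skew Schur $Q$-functions]{Tapered diagrams and equality of skew Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
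We call a shifted skew diagram tapered if its diagonals weakly decrease in length away from the main diagonal. By working modulo a power of $2$, we prove that tapered diagrams satisfying a coprimality condition have the same skew Schur $Q$-function if and only if they agree up to antipodal reflection. In particular, we prove the conjecture of Gillespie and Salois on frayed ribbons. Moreover, we determine exactly when the coprimality condition can be dropped; show that almost every tapered diagram is determined, up to antipodal reflection, among all shifted skew diagrams; show that the equality problem for skew Schur $Q$-functions contains the one for skew Schur functions; and prove that almost every ribbon Schur $Q$-function is irreducible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Deciding when two skew diagrams have the same skew Schur function is a well-studied problem \cite{BTvW, MvW, RSvW}. Much less is known about its analogue for the skew Schur $Q$-functions $Q_D$, which are indexed by shifted skew diagrams $D$. Salmasian \cite{Sal} found all $Q_D$ that are equal to a Schur $Q$-function. Barekat and van Willigenburg \cite{BvW} built families of equalities between ordinary skew diagrams with an operation called composition of transpositions, and conjectured a classification for ribbons. Every shifted skew diagram also has an antipodal reflection $D^a$, and $Q_D=Q_{D^a}$ \cite{DeWitt}. Gillespie and Salois \cite{GS} then considered the thinnest diagrams that are not ordinary, the frayed ribbons, and conjectured that antipodal reflection accounts for all equalities between them. They checked this for up to $11$ cells, and proved it for frayed ribbons with at most one turn and for some with two turns.

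We prove their conjecture as a case of a theorem about diagrams of arbitrary thickness. These are the \emph{tapered} diagrams, namely the shifted skew diagrams $\lambda/\mu$ in which every part of $\mu$ is also a part of $\lambda$. They include all shifted diagrams of strict partitions, all ribbons and all frayed ribbons. The parts of $\lambda$ that are not parts of $\mu$ form the \emph{profile} of the diagram. Our method is arithmetic. If the profile has $r$ parts, then $2^{-r}Q_D$ has integer coefficients. Modulo $2$ it records only the profile, and modulo $4$ it depends linearly on the remaining data of $D$. We solve the resulting linear system completely.

Section~\ref{sec:diagrams} encodes tapered diagrams by words and extends composition of transpositions, denoted $\bullet$, to them. In Section~\ref{sec:schurq} we compute $Q_D$ one diagonal at a time, and use this to obtain sufficient conditions for equality in Corollary~\ref{cor:sufficient}. Section~\ref{sec:equality} is concerned with necessary conditions, and contains our main result, Theorem~\ref{the:main}:

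\begin{result}
Let $D$ and $E$ be tapered diagrams, and suppose that the parts of the profile of $D$ have greatest common divisor $1$. Then $Q_D=Q_E$ if and only if $E=D$ or $E=D^a$.
\end{result}

Proposition~\ref{prop:sharp} shows that, among profiles with at least two parts, this conclusion fails for every other profile except $(2r,\ldots,4,2)$ and $(3r,\ldots,6,3)$. When the greatest common divisor exceeds $1$ we obtain both necessary conditions and sufficient conditions, but not a full classification. We then let $E$ be arbitrary, and in Theorem~\ref{the:all} and Corollary~\ref{cor:almost} we obtain the following.

\begin{result}
For all but an exponentially small proportion of the $3^{N-1}$ tapered diagrams $D$ with $N$ diagonals, the only shifted skew diagrams $E$ with $Q_E=Q_D$ are $D$ and $D^a$.
\end{result}

Section~\ref{sec:ribbons} returns to the diagrams studied in \cite{BvW, GS}. Corollary~\ref{cor:frayed} settles \cite[Conjecture 1.5]{GS}:

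\begin{result}
Two frayed ribbons have the same skew Schur $Q$-function if and only if they agree up to antipodal reflection.
\end{result}

Theorem~\ref{the:embed} explains why some restriction on the diagrams is natural: a classification for all diagrams would also classify equal skew Schur functions. Lastly, Proposition~\ref{prop:irr} applies our congruences to the irreducibility question raised at the end of \cite{BvW}.

\section{Diagrams}\label{sec:diagrams}
We identify a strict partition with its set of parts. The \emph{shifted diagram} of a strict partition $\lambda$ consists of the cells $(i,j)$ with $i\le j\le i+\lambda_i-1$, where $i$ counts rows from the top. If it contains the shifted diagram of $\mu$, then their difference is the \emph{shifted skew diagram} $D=\lambda/\mu$. Diagrams are nonempty and are considered up to translation, so that every ordinary skew diagram is also a shifted skew diagram. A \emph{ribbon} is a connected ordinary skew diagram with no $2\times2$ block.

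For $c\ge1$, \emph{diagonal $c$} consists of the cells $(i,i+c-1)$, and we let $d_c$ be the number of these that lie in $D$. Row $i$ of $D$ meets diagonal $c$ exactly when $\mu_i<c\le\lambda_i$. Consequently there are three possibilities for $c$.
\begin{itemize}
\item If $c\in\lambda\setminus\mu$ then $d_{c+1}=d_c-1$, and we call $c$ a \emph{fall}.
\item If $c\in\mu\setminus\lambda$ then $d_{c+1}=d_c+1$, and we call $c$ a \emph{rise}.
\item Otherwise $d_{c+1}=d_c$. If this number is positive we call $c$ a \emph{level}, and give it the \emph{sign} $+$ if $c\notin\mu$ and $-$ if $c\in\mu$.
\end{itemize}

\begin{definition}
A shifted skew diagram $D=\lambda/\mu$ is \emph{tapered} if it has no rises, that is, if $d_1\ge d_2\ge\cdots$. Its \emph{profile} is the strict partition $\nu=\lambda\setminus\mu$ formed by its falls. If $N=\nu_1$, then the \emph{word} of $D$ is $w_1\cdots w_{N-1}$, where $w_c=\ast$ if $c$ is a fall and $w_c$ is the sign of $c$ if $c$ is a level.
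\end{definition}

The word determines $D$, and every word in $+,-,\ast$ occurs. Hence there are $3^{N-1}$ tapered diagrams with $N$ diagonals. The levels of $D$ are the elements of $\{1,\ldots,N\}\setminus\nu$, so we also call them the levels of $\nu$.

Ribbons are the tapered diagrams whose profile has one part. The word of a ribbon lists its steps from southwest to northeast, with $+$ for east and $-$ for north. A \emph{frayed ribbon} \cite{GS} is a connected diagram that has two cells on diagonal $1$ and becomes a ribbon when one cell is removed. Thus the frayed ribbons with $n$ cells are the tapered diagrams with profile $(n-1,1)$.

\begin{example}\label{ex:frayed}
The frayed ribbons
$$431/3=\begin{smallmatrix}&&\sq\\ \sq&\sq&\sq\\ &\sq&\end{smallmatrix}\qquad\text{and}\qquad
421/2=\begin{smallmatrix}&\sq&\sq\\ \sq&\sq&\\ &\sq&\end{smallmatrix}$$
have profile $41$, and words ${\ast}{+}{-}$ and ${\ast}{-}{+}$ respectively.
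\end{example}

\subsection{Operations on diagrams}
The \emph{antipodal reflection} $D^a$ is the reflection of $D$ in a line running from southwest to northeast. It keeps the diagonal lengths and changes the sign of every level, so it exchanges the diagrams of Example~\ref{ex:frayed}.

An ordinary skew diagram also has a \emph{transpose} $D^t$ and a \emph{rotation} $D^\circ$ by $180$ degrees. On the word $u$ of a ribbon, rotation reverses the letters, while transposition reverses them and changes their signs, giving a word $u^t$. If ribbons $\alpha$ and $\beta$ have words $u$ and $v$, then their \emph{near concatenation} $\alpha\odot\beta$ has word $v{+}u$, and their \emph{concatenation} $\alpha\cdot\beta$ has word $v{-}u$.

\begin{definition}
Let $D$ be tapered with word $w_1\cdots w_{N-1}$, and let $\alpha$ be a ribbon with word $u$. The \emph{composition of transpositions} $D\bullet\alpha$ is the tapered diagram with word
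$$u^{(1)}\,w_1\,u^{(2)}\,w_2\cdots w_{N-1}\,u^{(N)},$$
where $u^{(k)}=u$ if $N-k$ is even and $u^{(k)}=u^t$ otherwise.
\end{definition}

When $D$ is a ribbon this is the operation of \cite{BvW}. If $D$ has profile $\nu$ and $\alpha$ has $p$ cells, then $D\bullet\alpha$ has profile $p\nu$. Repeated compositions are bracketed from the left.

\begin{example}\label{ex:bullet}
Let $D=31$, which has word ${\ast}{+}$, and let $\alpha$ be a row of two cells. Then
$$D\bullet\alpha=632/3=\begin{smallmatrix}&&\sq&\sq&\sq\\ \sq&\sq&\sq&&\\ &\sq&\sq&&\end{smallmatrix}\qquad\text{and}\qquad
D^a\bullet\alpha=6432/43=\begin{smallmatrix}&&\sq&\sq\\ &&\sq&\\ \sq&\sq&\sq&\\ &\sq&\sq&\end{smallmatrix}$$
have words ${+}{\ast}{-}{+}{+}$ and ${+}{\ast}{-}{-}{+}$.
\end{example}

\section{Skew Schur $Q$-functions}\label{sec:schurq}
A \emph{tableau} of shape $D$ is a filling of $D$ from the alphabet $1'<1<2'<2<\cdots$ that weakly increases along rows and columns, with no primed letter repeated in a row and no unprimed letter repeated in a column. The \emph{skew Schur $Q$-function} is the symmetric function $Q_D=\sum_T x^T$, summed over tableaux of shape $D$, where the exponent of $x_s$ in $x^T$ counts the letters $s$ and $s'$. We have $Q_D=Q_{D^a}$ by \cite[Theorem IV.13]{DeWitt}.

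As in \cite{BvW}, we write $\Qs_D$ for $Q_D$ when $D$ is ordinary, and $\Qr_\alpha$ for $Q_\alpha$ when $\alpha$ is a ribbon. Let $q_n$ be the function of a row of $n$ cells, with $q_0=1$ and $q_n=0$ for $n<0$, and let $\Omega=\ZZ[q_1,q_2,\ldots]$. The series $q(z)=\sum q_nz^n$ satisfies $q(z)q(-z)=1$, and $q_1,q_3,q_5,\ldots$ are algebraically independent \cite[III.8]{Mac}. For an ordinary skew diagram $D$ with outer shape $\lambda$ and inner shape $\mu$, and for ribbons $\alpha,\beta$, we have \cite[Proposition 3.3]{BvW}
\begin{gather}
\Qs_D=\det(q_{\lambda_i-\mu_j-i+j}),\label{eq:jt}\\
\Qr_\alpha\Qr_\beta=\Qr_{\alpha\cdot\beta}+\Qr_{\alpha\odot\beta}.\label{eq:mult}
\end{gather}

\subsection{Chains}
Given finite sets $S=\{a_1<a_2<\cdots\}$ and $S'=\{b_1<b_2<\cdots\}$, write $S\prec S'$ if $|S|-|S'|\in\{0,1\}$ and $a_1\le b_1\le a_2\le b_2\le\cdots$. A \emph{chain} of shape $D=\lambda/\mu$ is a sequence $\bS=(S_1,S_2,\ldots)$ of sets of positive integers with $|S_c|=d_c$, such that
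$$S_c\prec S_{c+1}\ \text{ if } c\notin\mu,\qquad S_{c+1}\prec S_c\ \text{ if } c\in\mu.$$
Set
$$b(\bS)=\sum_c|S_c\setminus S_{c+1}|,\qquad x^{\bS}=\prod_c\prod_{s\in S_c}x_s.$$
The following is the usual expansion of $Q_D$ by border strips \cite[III.8]{Mac}, read along diagonals.

\begin{lemma}\label{lem:chains}
We have $Q_D=\sum_{\bS}2^{b(\bS)}x^{\bS}$, summed over chains of shape $D$.
\end{lemma}

\begin{proof}
Erase the primes from a tableau. If $(i,j)$ and $(i+1,j+1)$ lie in $D$ then so does $(i,j+1)$, and these three cells cannot all have the same value. Hence values strictly increase down each diagonal. Let $S_c$ be the set of values on diagonal $c$. The cells of $D$ on diagonals $c$ and $c+1$ form a zigzag path, whose top cell is on diagonal $c$ if $c\notin\mu$ and on diagonal $c+1$ if $c\in\mu$. Rows and columns weakly increase exactly when all these paths do, that is, when $\bS$ is a chain.

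In a chain, a value in $S_c\cap S_{c+1}$ occupies two adjacent cells. So the cells with a given value form ribbons, one for each maximal run of diagonals containing that value, and there are $b(\bS)$ ribbons in all. The rules on primes say that a cell is unprimed if its left neighbour has the same value, and primed if its lower neighbour has the same value. They leave the southwest cell of each ribbon free and determine all the others.
\end{proof}

Each fall contributes at least $1$ to $b(\bS)$. We call $\bS$ \emph{minimal} if $b(\bS)$ is equal to the number of falls. These chains are analogous to Stanley's minimal border strip tableaux \cite{Stan}. The second part of the next lemma is the greedy monomial of \cite[Proposition 3.2]{GS}.

\begin{lemma}\label{lem:minimal}
Let $D$ have $f$ falls.
\begin{enumerate}
\item The minimal chains are obtained by starting with any set $S_1$ of size $d_1$, deleting any one element at each fall, inserting any one element at each rise, and otherwise making no change.
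\item The lexicographically leading term of $Q_D$ is $2^f\prod_kx_k^{\#\{c\,:\,d_c\ge k\}}$.
\end{enumerate}
In particular, if $D$ is tapered and its profile $\nu$ has $r$ parts, then $Q_D$ has leading term $2^rx^\nu$, and $2^{-r}Q_D$ is congruent modulo $2$ to the monomial symmetric function $m_\nu$.
\end{lemma}

\begin{proof}
For (1), a minimal chain must have this form. Conversely, $S\prec S$, and $S\prec S'$ whenever $S'$ is $S$ with one element deleted. For (2), the leading monomial comes only from the chain $S_c=\{1,\ldots,d_c\}$, which is minimal. If $D$ is tapered, then in a minimal chain the element deleted at the fall $j$ has exponent $j$, so the minimal chains sum to $m_\nu$.
\end{proof}

\subsection{A Pfaffian formula and composition of transpositions}
Let $D$ be tapered with profile $\nu=(\nu_1,\ldots,\nu_r)$. Let $\gamma_k$ be the ribbon whose word consists of the first $\nu_k-1$ letters of the word of $D$, with each $\ast$ replaced by $+$. The next formula is of the type found by Hamel \cite{Hamel}, and we include a proof of the form that we need.

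\begin{proposition}\label{prop:pf}
We have $Q_D=\Pf(M)$, where $M$ is the skew-symmetric matrix of size $2\lceil r/2\rceil$ with
$$M_{kl}=\Qr_{\gamma_l\odot\gamma_k^t}-\Qr_{\gamma_l\cdot\gamma_k^t}\quad(k<l\le r),\qquad M_{k,r+1}=\Qr_{\gamma_k}\quad(k\le r,\ r\text{ odd}).$$
\end{proposition}

\begin{proof}
We work with variables $x_1,\ldots,x_n$. Let $X$ be the diagonal matrix of these variables and let $\one$ be the column of ones. Let $A_+$ be the $n\times n$ matrix with $2$ above the diagonal, $1$ on it and $0$ below it, and let $A_-$ be its transpose. The minor of $A_+$ with rows $S$ and columns $S'$ is
\begin{equation}\label{eq:minor}
\det A_+[S,S']=\begin{cases}2^{|S\setminus S'|}&\text{if }S\prec S',\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, $A_+$ is the matrix $(q_{b-a})$ evaluated at $(1,0,0,\ldots)$. The minor vanishes unless $a_i\le b_i$ for all $i$. In that case, by \eqref{eq:jt}, it is the value of $\Qs_F$ at $(1,0,0,\ldots)$, where the rows of $F$ occupy the intervals of diagonals $(a_i,b_i]$. By Lemma~\ref{lem:chains} this value is $0$ unless the intervals are disjoint, which means $S\prec S'$. It is then $2$ raised to the number of components of $F$, and this number is $|S\setminus S'|$.

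By \eqref{eq:minor}, a level of sign $\pm$ contributes the factor $\det A_\pm[S_c,S_{c+1}]$ to Lemma~\ref{lem:chains}. Adjoining $n+1$ to $S_{c+1}$ shows that a fall contributes the determinant of $A_+[S_c,S_{c+1}]$ with a last column of twos adjoined. Let $V_{N+1}$ be the matrix with no columns, where $N=\nu_1$. Define $V_c=XA_\pm V_{c+1}$ at a level of sign $\pm$, and $V_c=X(A_+V_{c+1}\mid2\one)$ at a fall. Repeated use of the Cauchy--Binet formula shows that $Q_D$ is the sum of the $r\times r$ minors of $V_1$.

For a ribbon $\gamma$ with word $u_1\cdots u_m$, put $v_\gamma=2XA_{u_1}X\cdots A_{u_m}X\one$. The columns of $V_1$ are $v_{\gamma_1},\ldots,v_{\gamma_r}$, and the case $r=1$ gives $\Qr_\gamma=\one^Tv_\gamma$. Put $\Sigma=\frac12(A_+-A_-)$. By the minor summation formula \cite{Okada, Stem}, the sum of the $r\times r$ minors of $V_1$ is the Pfaffian of $V_1^T\Sigma V_1$, bordered by the column $V_1^T\one$ when $r$ is odd. Since $A_\pm^T=A_\mp$, we have $v_\gamma^TA_+v_\delta=2\Qr_{\delta\odot\gamma^t}$ and $v_\gamma^TA_-v_\delta=2\Qr_{\delta\cdot\gamma^t}$, which gives the stated entries.
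\end{proof}

For each ribbon $\alpha$ there is a ring homomorphism $\Theta_\alpha:\Omega\to\Omega$ such that $\Theta_\alpha(\Qr_\gamma)=\Qr_{\gamma\bullet\alpha}$ for all ribbons $\gamma$ \cite[Proposition 4.8]{BvW}. It is unchanged when $\alpha$ is replaced by $\alpha^t$, $\alpha^\circ$ or $\alpha^a$ \cite[Theorem 4.10]{BvW}.

\begin{theorem}\label{the:bullet}
If $D$ is tapered and $\alpha$ is a ribbon then $Q_{D\bullet\alpha}=\Theta_\alpha(Q_D)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:pf} to $D$ and to $D\bullet\alpha$. Each ribbon in the matrix for $D\bullet\alpha$ is obtained from the corresponding ribbon $\gamma$ for $D$ by replacing its cells alternately with $\alpha$ and $\alpha^t$. The alternation continues across the join in $M_{kl}$, because the blocks meeting there have words $(u^{(1)})^t$ and $u^{(1)}$. So this ribbon is $\gamma\bullet\alpha$ or $\gamma\bullet\alpha^t$, and in both cases its function is $\Theta_\alpha(\Qr_\gamma)$.
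\end{proof}

Induction on $m$ now gives the counterpart of \cite[Theorem 4.10]{BvW} for tapered diagrams.

\begin{corollary}\label{cor:sufficient}
Let $D$ be tapered and let $\alpha_1,\ldots,\alpha_m$ be ribbons. If $E\in\{D,D^a\}$ and $\beta_i\in\{\alpha_i,\alpha_i^t,\alpha_i^\circ,\alpha_i^a\}$ for each $i$, then
$$Q_{D\bullet\alpha_1\bullet\cdots\bullet\alpha_m}=Q_{E\bullet\beta_1\bullet\cdots\bullet\beta_m}.$$
\end{corollary}

\begin{example}
From Example~\ref{ex:bullet} we get $Q_{632/3}=Q_{6432/43}$, although the two diagrams are not antipodal reflections of each other. That such pairs exist was observed in \cite{GS}.
\end{example}

\section{Equality of tapered skew Schur $Q$-functions}\label{sec:equality}
By Lemma~\ref{lem:minimal}, tapered diagrams with the same skew Schur $Q$-function have the same profile. We therefore fix a profile $\nu$ with $r$ parts, whose greatest common divisor is $p$. For tapered diagrams $D,E$ of profile $\nu$, let $W(D,E)$ be the set of levels at which their signs differ. Congruences in this section are taken coefficient by coefficient.

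\begin{definition}
A \emph{mirror} of $\nu$ is a quadruple $l<c<c'<j$ such that $l,j\in\nu\cup\{0\}$, both $c$ and $c'$ are levels, and $c+c'=l+j$. Its \emph{partition} is the strict partition $(\nu\setminus\{l,j\})\cup\{c,c'\}$. A set $W$ of levels \emph{splits} the mirror if it contains exactly one of $c$ and $c'$.
\end{definition}

A mirror can be recovered from its partition $\kappa$, since $\kappa\setminus\nu=\{c,c'\}$ and $\nu\setminus\kappa=\{l,j\}\setminus\{0\}$. Hence there is no cancellation in the following formula.

\begin{proposition}\label{prop:first}
If $D$ and $E$ are tapered with profile $\nu$, then
$$Q_D-Q_E\equiv2^{r+1}\sum_\kappa m_\kappa\pmod{2^{r+2}},$$
where $\kappa$ runs over the partitions of the mirrors that are split by $W(D,E)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:chains} we need only consider chains with $b(\bS)\le r+1$. Chains with $S_c=S_{c+1}$ at every level are common to $D$ and $E$, so they cancel. Any other chain with $b(\bS)\le r+1$ has $b(\bS)=r+1$. It deletes one element at each fall, and is constant at all levels except for one level $c$, where
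$$S_{c+1}=(S_c\setminus\{s\})\cup\{t\},\qquad s\in S_c,\quad t\notin S_c.$$
Call any sequence of sets of this form, with $|S_1|=r$, an \emph{exchange at $c$}. We have $S_c\prec S_{c+1}$ exactly when $s<t$, and $S_{c+1}\prec S_c$ exactly when $s>t$. Thus an exchange at $c$ is a chain for exactly one of $D$ and $E$ if $c\in W(D,E)$, and for both or neither otherwise. It follows that
\begin{equation}\label{eq:G}
Q_D-Q_E\equiv2^{r+1}\sum_{c\in W(D,E)}G_c\pmod{2^{r+2}},
\end{equation}
where $G_c$ is the sum of $x^{\bS}$ over all exchanges at $c$.

We now compute $G_c$ modulo $2$. In an exchange at $c$, let $j>c$ be the fall at which $t$ is later deleted. If $t\in S_1$, let $l<c$ be the fall at which $t$ was deleted earlier, and otherwise let $l=0$. Then $x_s$ has exponent $c$, and $x_t$ has exponent $c'=l+j-c$. Each remaining fall $i$ deletes an element whose variable has exponent $i$. Given $l$ and $j$, the exchanges correspond to the ways of assigning distinct positive integers to these roles.

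Their total contribution is therefore $m_\kappa$ times the product of the factorials of the multiplicities in $\kappa$, where $\kappa$ is the multiset consisting of $\nu\setminus\{l,j\}$, $c$ and $c'$. This is even unless $\kappa$ has distinct parts. As $l<c'<j$, the parts are distinct exactly when $c'$ is a level different from $c$. Hence $G_c$ is congruent modulo $2$ to the sum of $m_\kappa$ over the mirrors having $c$ as one of their two levels. Substituting into \eqref{eq:G} gives the result.
\end{proof}

\begin{example}
The profile $41$ has levels $2$ and $3$, and the single mirror $1<2<3<4$, whose partition is $32$. Since $W(431/3,41)=\{3\}$, we get $Q_{431/3}-Q_{41}\equiv8m_{32}\pmod{16}$.
\end{example}

It remains to find the sets that split no mirror. This is a periodicity problem in the spirit of the theorem of Fine and Wilf \cite{FW}, with the complication that the falls are holes.

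\begin{lemma}\label{lem:period}
A set $W$ of levels splits no mirror of $\nu$ if and only if there is an even function $\phi:\ZZ/p\ZZ\to\{0,1\}$ such that $W$ is the set of levels $c$ with $\phi(c)=1$.
\end{lemma}

\begin{proof}
In a mirror we have $c'\equiv-c\pmod p$, so the condition is sufficient.

Conversely, suppose that $W$ spl its no mirror, and let $\chi$ be its indicator function on the levels. Put $P=\nu\cup\{0\}$, and call the open interval between two consecutive elements of $P$ a \emph{gap}. Fix a longest gap $(y,y+g)$. We prove the following claim by induction on the number of gaps in $(a,b)$.

\emph{Let $a,b\in P$ with $a\le y<y+g\le b$, and let $\pi$ be the greatest common divisor of the numbers $n-y$ with $n\in P\cap[a,b]$. Then there is an even function $\phi$ on $\ZZ/\pi\ZZ$ with $\chi(c)=\phi(c-y)$ for every level $c\in(a,b)$.}

The lemma is the case $a=0$, $b=\nu_1$, where $\pi=p$ and $p$ divides $y$.

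If there is only one gap then $\pi=g$, and we set $\phi(t)=\chi(y+t)$ for $0<t<g$ and $\phi(0)=0$. This is even, by the mirrors with ends $y$ and $y+g$. For the inductive step, by symmetry it suffices to adjoin a gap $(b,b+\delta)$ on the right. Note that $\delta\le g$.

For $0<t<g$, reflection in the interval $[y,b+\delta]$ sends the level $y+t$ to $b+\delta-t$. If $t<\delta$ then this is a level in the new gap, so
\begin{equation}\label{eq:newgap}
\chi(b+\delta-t)=\phi(t)\qquad(0<t<\delta).
\end{equation}
Reflection in the new gap gives $\chi(b+\delta-t)=\chi(b+t)$, and so $\phi(t)=\phi(\delta-t)=\phi(t-\delta)$ for $0<t<\delta$. If $\delta<t<g$ and $t\not\equiv\delta\pmod\pi$, then $b+\delta-t$ lies in $(y,b)$ and is not congruent to $y$ modulo $\pi$. It is therefore a level, and $\phi(t)=\phi(b+\delta-t-y)=\phi(t-\delta)$. In summary,
\begin{equation}\label{eq:shift}
\phi(t)=\phi(t-\delta)\qquad\text{for }0<t<g\text{ with }t\not\equiv\delta\pmod\pi.
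\end{equation}

If $\pi<g$, then every residue modulo $\pi$ occurs in $(0,g)$, so $\phi(t)=\phi(t-\delta)$ for every residue $t\ne\delta$. If $\pi=g$, then all gaps in $(a,b)$ have length $g$, and the value $\phi(0)$ is used neither in the claim nor in \eqref{eq:newgap} and \eqref{eq:shift}. We may then redefine it to be $\phi(-\delta)$ and reach the same conclusion.

Now consider the cycles of translation by $\delta$ on $\ZZ/\pi\ZZ$. On each of them $\phi$ changes value at no more than one step, so it is constant. Hence $\phi$ descends to an even function modulo $\pi'=\gcd(\pi,\delta)$, which is the divisor attached to $[a,b+\delta]$. Since $\pi'$ divides $b+\delta-y$, equation \eqref{eq:newgap} shows that the claim also holds on the new gap.
\end{proof}

Combining Proposition~\ref{prop:first} and Lemma~\ref{lem:period} classifies tapered skew Schur $Q$-functions modulo $2^{r+2}$.

\begin{theorem}\label{the:cong}
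Let $D$ and $E$ be tapered with profile $\nu$. Then $Q_D\equiv Q_E\pmod{2^{r+2}}$ if and only if, whenever two levels satisfy $c\equiv\pm c'\pmod p$, the set $W(D,E)$ contains both of them or neither. In particular, at most $2^{\lfloor p/2\rfloor+1}$ tapered diagrams $E$ satisfy $Q_E=Q_D$.
\end{theorem}

Our main result on equality follows.

\begin{theorem}\label{the:main}
Let $D$ and $E$ be tapered diagrams, and suppose that the parts of the profile of $D$ have greatest common divisor $1$. Then $Q_D=Q_E$ if and only if $E\in\{D,D^a\}$.
\end{theorem}

\begin{proof}
If $Q_D=Q_E$ then $D$ and $E$ have the same profile. By Theorem~\ref{the:cong} with $p=1$, either $W(D,E)$ is empty, so that $E=D$, or it contains every level, so that $E=D^a$. The converse holds since $Q_D=Q_{D^a}$.
\end{proof}

Composition of transpositions shows that the hypothesis can hardly be weakened.

\begin{proposition}\label{prop:sharp}
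Suppose that $r\ge2$. The tapered diagrams of profile $\nu$ are distinguished by their skew Schur $Q$-functions, up to antipodal reflection, if and only if $p=1$, or $p\le3$ and $\nu=(rp,\ldots,2p,p)$.
\end{proposition}

\begin{proof}
In the cases listed, any two levels satisfy $c\equiv\pm c'\pmod p$, and Theorem~\ref{the:cong} applies. In the other cases $p\ge2$. Let $D$ be any tapered diagram of profile $\nu/p$.

If $D$ has a level, let $\alpha$ be any ribbon with $p$ cells. Then $D\bullet\alpha$ and $D^a\bullet\alpha$ differ exactly at the levels divisible by $p$. If $D$ has no level, then $\nu=(rp,\ldots,2p,p)$ and $p\ge4$. Let $\alpha$ have the word ${+}\cdots{+}{-}$ of length $p-1$. Then $D\bullet\alpha$ and $D\bullet\alpha^\circ$ differ at level $1$ and agree at level $2$. In each case the two diagrams have the same function by Corollary~\ref{cor:sufficient}, and are neither equal nor antipodal reflections of each other.
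\end{proof}

Theorem~\ref{the:cong} and Corollary~\ref{cor:sufficient} leave a gap when $p>1$, which we have not closed.

\begin{question}
Does every equality between tapered diagrams that are not ribbons arise from Corollary~\ref{cor:sufficient}?
\end{question}

\subsection{Comparison with arbitrary diagrams}
A tapered diagram can share its function with one that is not tapered. For instance, $Q_{31}=\Qs_{22}$, and further examples appear in \cite{Sal}. We now show that this requires a very special profile.

\begin{definition}
A strict partition $\nu$ with $r\ge2$ parts is \emph{exceptional} if its sequence of differences $\nu_1-\nu_2,\ldots,\nu_{r-1}-\nu_r$ consists, for some $g\ge1$, of zero or more terms $g$, then one term $2g$, and then zero or more even terms.
\end{definition}

In particular, $\nu$ is not exceptional if its two smallest parts have opposite parity.

\begin{proposition}\label{prop:outside}
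Let $D$ be tapered with profile $\nu$, where $r\ge2$, and let $E$ be a shifted skew diagram with $Q_E=Q_D$. If $E$ is not tapered then $\nu$ is exceptional.
\end{proposition}

\begin{proof}
Let $d_c$ denote the diagonal lengths of $E$. Comparing leading terms using Lemma~\ref{lem:minimal}, we see that $E$ has $r$ falls and that $\#\{c:d_c\ge k\}=\nu_k$ for all $k$. So a longest diagonal of $E$ has $r$ cells. At least $r$ falls are needed to descend from it, and hence there is no fall before it and no rise after it. Thus there are integers
$$i_1=\cdots=i_\rho<i_{\rho+1}<\cdots<i_r<j_r<\cdots<j_1$$
such that $d_c\ge k$ exactly when $i_k<c\le j_k$. We have $\nu_k=j_k-i_k$. If $\rho\ge2$ then $i_1=0$, since diagonal lengths change by at most one at each step. As $E$ is not tapered, it follows that $\rho<r$.

Consider the minimal chains of shape $E$ with values in $\{1,\ldots,r\}$. Each value $s$ occurs on the longest diagonal, so it occupies an interval of diagonals $(I_s,J_s]$. Here $I$ is a rearrangement of $(i_1,\ldots,i_r)$ and $J$ is a rearrangement of $(j_1,\ldots,j_r)$, and each pair of rearrangements occurs once. By Lemma~\ref{lem:minimal},
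\begin{equation}\label{eq:IJ}
\sum_{I,J}x^{J-I}\equiv m_\nu(x_1,\ldots,x_r)\pmod2.
\end{equation}
The largest possible value of $J_s-I_s$ is $\nu_1$, and it forces $(I_s,J_s)=(i_1,j_1)$. Similarly the smallest value $\nu_r$ forces $(I_s,J_s)=(i_r,j_r)$. By repeatedly taking the coefficient of such an extreme power, we see that \eqref{eq:IJ} remains true when the three sequences $i,j,\nu$ are restricted to any interval of indices.

First restrict to $\{k,k+1\}$, where $\rho\le k<r$. The left side has four terms, two of which make up the right side. The other two have exponents $j_k-i_{k+1}$ and $j_{k+1}-i_k$, in the two possible orders, and they must cancel. Therefore
\begin{equation}\label{eq:gaps}
j_k-j_{k+1}=i_{k+1}-i_k,\qquad\nu_k-\nu_{k+1}=2(i_{k+1}-i_k)\qquad(\rho\le k<r).
\end{equation}
If $\rho=1$ this shows that $\nu$ is exceptional.

If $\rho\ge2$, restrict instead to $\{1,\ldots,\rho+1\}$ and put $g=i_{\rho+1}$. The left side is a sum of $\rho+1$ expressions, the $k$th of which is the sum over all permutations of the variables of the monomial with exponents $j_1,\ldots,j_k-g,\ldots,j_{\rho+1}$. This expression is even if an exponent is repeated. Otherwise it is a monomial symmetric polynomial, and different $k$ give different ones. The last expression is the right side, so $j_k-g\in\{j_2,\ldots,j_{\rho+1}\}$ for every $k\le\rho$. These $\rho$ numbers are strictly decreasing, whence $j_k-g=j_{k+1}$. Thus $\nu_k-\nu_{k+1}=g$ for $k<\rho$, and together with \eqref{eq:gaps} this shows that $\nu$ is exceptional.
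\end{proof}

Proposition~\ref{prop:outside} and Theorem~\ref{the:main} give the following.

\begin{theorem}\label{the:all}
Let $D$ be a tapered diagram whose profile has at least two parts, has greatest common divisor $1$, and is not exceptional. Then a shifted skew diagram $E$ satisfies $Q_E=Q_D$ if and only if $E\in\{D,D^a\}$.
\end{theorem}

\begin{corollary}\label{cor:almost}
The conclusion of Theorem~\ref{the:all} holds for all but a proportion $O\bigl(N^2(2/3)^{N/2}\bigr)$ of the tapered diagrams with $N$ diagonals.
\end{corollary}

\begin{proof}
Let $N\ge2$. Consider a family of words in which at most $N/2$ positions have three possible letters and all other positions have at most two. It has at most $6^{N/2}$ members. For each $p\ge2$, the words whose profile is divisible by $p$ form such a family, and these families include the ribbons. An exceptional profile is determined down to its difference $2g$ by $g$ and the position of that difference, and its later parts have a prescribed parity. So the exceptional profiles are covered by at most $N^2$ further families. There are $3^{N-1}$ words in total.
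\end{proof}

\section{Frayed ribbons, ordinary diagrams and ribbons}\label{sec:ribbons}
We begin with the conjecture of Gillespie and Salois, which we obtain in a stronger form.

\begin{corollary}\label{cor:frayed}
Let $D$ be a frayed ribbon with $n$ cells.
\begin{enumerate}
\item If $E$ is a frayed ribbon, then $Q_E=Q_D$ if and only if $E\in\{D,D^a\}$.
\item If $n$ is odd, then the same holds for every shifted skew diagram $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
The profile $(n-1,1)$ has greatest common divisor $1$, and it is exceptional only when $n$ is even. Apply Theorems~\ref{the:main} and~\ref{the:all}.
\end{proof}

Hence for $n\ge4$ the frayed ribbons with $n$ cells give exactly $2^{n-4}$ different functions. The equality $Q_{31}=\Qs_{22}$ shows that the parity condition in (2) cannot be omitted.

\subsection{Equality of ordinary skew Schur $Q$-functions}
If ordinary skew diagrams have equal skew Schur functions, $s_D=s_E$, then $\Qs_D=\Qs_E$ by \eqref{eq:jt}. The converse is false, as $E=D^t$ usually shows. Nevertheless, the equality problem for skew Schur functions, for which a classification is conjectured in \cite{MvW}, can be embedded in ours.

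Let $D$ be a connected ordinary skew diagram with $\ell$ rows and $n$ diagonals. Write it with outer shape $\lambda$ and inner shape $\mu$, where $\mu_\ell=0$, and encode it by the subsets
$$I=\{\mu_k+\ell-k\},\qquad J=\{\lambda_k+\ell-k\}\qquad(1\le k\le\ell)$$
of $\{0,\ldots,n\}$. The pairs that occur are those with $|I|=|J|$ and $|I\cap[0,c]|>|J\cap[0,c]|$ for $0\le c<n$. Taking complements in $\{0,\ldots,n\}$, set
$$\widehat I=\{2i:i\in I\}\cup\{2j+1:j\notin J\},\qquad\widehat J=\{2j+1:j\in J\}\cup\{2i:i\notin I\}.$$
These sets are complementary in $\{0,\ldots,2n+1\}$. The excess of $\widehat I$ over $\widehat J$ on $[0,2c+1]$ is twice the excess of $I$ over $J$ on $[0,c]$. Hence they encode a connected ordinary skew diagram $\widehat D$. For example, if $D$ is one cell then $\widehat D=22$.

\begin{theorem}\label{the:embed}
For connected ordinary skew diagrams $D$ and $E$, we have $s_D=s_E$ if and only if $\Qs_{\widehat D}=\Qs_{\widehat E}$.
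\end{theorem}

\begin{proof}
Define $t_k$ by the Cayley transform $\sum t_kz^k=(q(z)-1)/(q(z)+1)$. Since $q(z)q(-z)=1$, we have $t_k=0$ unless $k$ is odd and positive. Also $q_k-2t_k$ is a polynomial in $t_1,\ldots,t_{k-1}$, so $t_1,t_3,\ldots$ are algebraically independent.

Let $C=(q_{j-i})$ and $T=(t_{j-i})$, with $0\le i,j\le2n+1$. Then $C(1-T)=1+T$ and $\det(1-T)=1$. Write $C_{\widehat I}$ for the rows of $C$ indexed by $\widehat I$, and similarly for other matrices. By \eqref{eq:jt}, and since $\widehat J$ is the complement of $\widehat I$,
$$\Qs_{\widehat D}=\pm\det\begin{pmatrix}C_{\widehat I}\\1_{\widehat I}\end{pmatrix}
=\pm\det\begin{pmatrix}(1+T)_{\widehat I}\\(1-T)_{\widehat I}\end{pmatrix}
=\pm\det\begin{pmatrix}2T_{\widehat I}\\1_{\widehat I}\end{pmatrix}
=\pm2^{n+1}\det T[\widehat I,\widehat J].$$
Entries of $T$ with indices of the same parity vanish, so the last determinant factors. Putting $\tau_k=t_{2k+1}$, we get
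\begin{equation}\label{eq:factor}
\Qs_{\widehat D}=\pm2^{n+1}\det(\tau_{j-i})_{i\in I,\,j\in J}\ \det(\tau_{i-j-1})_{j\notin J,\,i\notin I}.
\end{equation}
This is homogeneous of degree $n+1$ in $\tau_0,\tau_1,\ldots$. Given $n$, we therefore lose nothing by substituting $\tau_0=1$ and $\tau_k=h_k$, the complete homogeneous symmetric function. By the Jacobi--Trudi formula and its dual, the two determinants become $s_D$ and $s_{D^-}$, where $D^-$ is $D^t$ with the last cell of each row removed. As $\Qs_{\widehat D}$ has nonnegative coefficients, it determines and is determined by the pair $(n,\,s_Ds_{D^-})$.

It remains to see that this pair and $s_D$ determine each other. The generator $h_n$ occurs in just one entry of the determinant for $s_D$, and its cofactor is a nonzero skew Schur function up to sign. So $n$ is the largest index of a generator occurring in $s_D$. The coefficient in $s_D$ of the highest power of one variable is the skew Schur function of $D$ with the last cell of each column removed. This is the image of $s_{D^-}$ under the involution $\omega$, so $s_D$ also determines $s_{D^-}$.

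Conversely, the skew Schur function of a connected diagram is irreducible in $\ZZ[h_1,h_2,\ldots]$; see \cite[Section 6]{RSvW} and its corrigendum \cite{BRvW}. Since $h_n$ does not occur in $s_{D^-}$, we recover $s_D$ as the irreducible factor of $s_Ds_{D^-}$ in which $h_n$ occurs.
\end{proof}

\begin{remark}
The diagram $\widehat D$ has no levels, so it is not a composition of transpositions with more than one block. Hence the equalities of Theorem~\ref{the:embed} are not consequences of \cite[Theorem 4.10]{BvW}, apart from those given by transposing and rotating the whole diagram.
\end{remark}

\subsection{Irreducibility of ribbon Schur $Q$-functions}
Barekat and van Willigenburg showed that $\Qr_\alpha$ is irreducible when $\alpha$ has an odd number of cells, and that both behaviours occur infinitely often when the number is even \cite[Proposition 5.12]{BvW}. We end by showing that a congruence modulo $4$, together with Eisenstein's argument, leaves very few candidates for reducibility.

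\begin{proposition}\label{prop:irr}
Let $\alpha$ be a ribbon with word $u_1\cdots u_{n-1}$, where $n=2^ad$ with $a\ge1$ and $d$ odd. If $\Qr_\alpha$ is reducible in $\mathbb Q[q_1,q_3,\ldots]$, then $u_c\ne u_{n-c}$ for every $c<n/2$ that is not of the form $2^id$. Consequently:
\begin{enumerate}
\item at most $2^{n/2+a-1}$ of the $2^{n-1}$ ribbons with $n$ cells have a reducible function;
\item if $n\equiv2\pmod4$, then $\Qr_\alpha$ is reducible if and only if $\alpha=\beta\odot\beta^t$ or $\alpha=\beta\cdot\beta^t$ for some ribbon $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $P_k=q_k/2$ and $R_\gamma=\Qr_\gamma/2$. All congruences are now in the polynomial ring $\mathcal P=\ZZ[P_1,P_3,\ldots]$. The identity $q(z)q(-z)=1$ gives
$$P_{2k}=(-1)^{k-1}P_k^2+2\sum_{0<i<k}(-1)^{i-1}P_iP_{2k-i},$$
so $P_{2k}\in\mathcal P$ and $P_{2k}\equiv P_k^2\pmod2$. By \eqref{eq:mult} and induction, $R_\gamma\in\mathcal P$ and $R_\gamma\equiv P_m\pmod2$ for every ribbon $\gamma$ with $m$ cells. Applying \eqref{eq:mult} again, if two ribbons $\gamma,\gamma'$ with $n$ cells differ only in letter $c$, then $R_\gamma+R_{\gamma'}\equiv2P_cP_{n-c}\pmod4$.

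Let $K$ be the set of $c<n/2$ with $u_c=u_{n-c}$. Changing the letters indexed by $K$ turns $\alpha$ into $\beta\odot\beta^t$ or $\beta\cdot\beta^t$ for some $\beta$ with $n/2$ cells. Both of these have function $\Qr_\beta^2/2$ \cite[Proposition 4.6]{BvW}. Hence
\begin{equation}\label{eq:eis}
R_\alpha\equiv\pm R_\beta^2+2\sum_{c\in K}P_cP_{n-c}\pmod4.
\end{equation}

Suppose that $R_\alpha$ is reducible. By Gauss's lemma it is a product of two homogeneous elements of $\mathcal P$ of positive degree. Since $R_\alpha\equiv P_d^{2^a}\pmod2$, both factors lie in the ideal $\mathfrak p=(2,P_d)$, as does $R_\beta$. Now $\mathfrak p^2\subseteq(4,P_d)$, so \eqref{eq:eis} shows that $\sum_{c\in K}P_cP_{n-c}\in\mathfrak p$.

Modulo $2$ we have $P_{2^ie}\equiv P_e^{2^i}$ for odd $e$. By uniqueness of binary expansions, the products $P_cP_{n-c}$ with $c<n/2$ therefore reduce to distinct monomials. Each one with $c\in K$ must be divisible by $P_d$, so $c$ or $n-c$ has the form $2^id$. The latter is impossible because $n/2<n-c<n$. This proves the first assertion. There are $a-1$ numbers $2^id$ less than $n/2$, which gives (1). If $a=1$ then $K$ is empty, which gives (2).
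\end{proof}

\begin{thebibliography}{99}

\bibitem{BRvW} F. Barekat, V. Reiner and S. van Willigenburg, Corrigendum to ``Coincidences among skew Schur functions'', \emph{Adv. Math.} 220 (2009), 1655--1656.

\bibitem{BvW} F. Barekat and S. van Willigenburg, Composition of transpositions and equality of ribbon Schur $Q$-functions, \emph{Electron. J. Combin.} 16 (2009), R110; arXiv:0811.3801.

\bibitem{BTvW} L. Billera, H. Thomas and S. van Willigenburg, Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions, \emph{Adv. Math.} 204 (2006), 204--240.

\bibitem{DeWitt} E. DeWitt, \emph{Identities relating Schur $s$-functions and $Q$-functions}, Ph.D. thesis, University of Michigan, 2012.

\bibitem{FW} N. Fine and H. Wilf, Uniqueness theorems for periodic functions, \emph{Proc. Amer. Math. Soc.} 16 (1965), 109--114.

\bibitem{GS} M. Gillespie and K. Salois, Inequality of a class of near-ribbon skew Schur $Q$ functions, arXiv:2107.14212; extended abstract in \emph{S\'em. Lothar. Combin.} 86B (2022), Article 28.

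\bibitem{Hamel} A. Hamel, Pfaffians and determinants for Schur $Q$-functions, \emph{J. Combin. Theory Ser. A} 75 (1996), 328--340.

\bibitem{Mac} I. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd edition, Oxford University Press, 1995.

\bibitem{MvW} P. McNamara and S. van Willigenburg, Towards a combinatorial classification of skew Schur functions, \emph{Trans. Amer. Math. Soc.} 361 (2009), 4437--4470.

\bibitem{Okada} S. Okada, On the generating functions for certain classes of plane partitions, \emph{J. Combin. Theory Ser. A} 51 (1989), 1--23.

\bibitem{RSvW} V. Reiner, K. Shaw and S. van Willigenburg, Coincidences among skew Schur functions, \emph{Adv. Math.} 216 (2007), 118--152.

\bibitem{Sal} H. Salmasian, Equality of Schur's $Q$-functions and their skew analogues, \emph{Ann. Comb.} 12 (2008), 325--346.

\bibitem{Stan} R. Stanley, The rank and minimal border strip decompositions of a skew partition, \emph{J. Combin. Theory Ser. A} 100 (2002), 349--375.

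\bibitem{Stem} J. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, \emph{Adv. Math.} 83 (1990), 96--131.

\end{thebibliography}

\end{document}
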